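# A short proof of the Poincaré profile theorem for rank-one symmetric spaces and Bourdon buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hume, Mackay and Tessera computed the $L^p$-Poincaré profiles of rank-one symmetric spaces and Bourdon buildings, and found a phase transition at the conformal dimension. We give an elementary proof of their theorem that does not use the boundary at infinity. The upper bound uses the direction from a median as a test function. The lower bound uses an averaging argument on spheres, and the logarithm at the critical exponent comes from the pigeonhole principle.

## 1. Introduction

Fix $1\le p<\infty$. For a real function $f$ on a finite graph $A$, let $\nabla f(x)$ be the maximum of $|f(x)-f(y)|$ over the neighbours $y$ of $x$. Write $\|\cdot\|_E$ for the $\ell^p$-norm over a set $E$. The *Poincaré profile* of a connected graph $\Gamma$ of bounded degree is
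$$\Lambda^p_\Gamma(r)=\sup_{A\le\Gamma,\ |A|\le r}|A|\,h^p(A),\qquad h^p(A)=\inf\Big\{\frac{\|\nabla f\|_A}{\|f\|_A}: \sum f=0,\ f\ne0\Big\}.$$
We write $F\lesssim G$ if $F(r)\le CG(Cr+C)+C$ for some $C$, and $F\simeq G$ if this holds both ways. The profile of a group or space is that of any bounded degree graph quasi-isometric to it (see Lemma 2).

**Theorem 1** (Hume–Mackay–Tessera [HMT, Theorem 12]). *Let $X$ and $Q$ be one of the following.*

* *$X=\mathbb H^m_{\mathbb K}$, where $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ and $m\ge2$ (with $m=2$ if $\mathbb K=\mathbb O$), and $Q=(m+1)\dim_{\mathbb R}\mathbb K-2$.*
* *$X=G_{m,n}=\langle s_i,\ i\in\mathbb Z/m\mid s_i^n,\ [s_i,s_{i+1}]\rangle$, where $m\ge5$ and $n\ge3$, and $Q=1+\log(n-1)/\operatorname{arccosh}\frac{m-2}2$.*

*Then*
$$\Lambda_X^p(r)\simeq\Phi_{p,Q}(r):=\begin{cases}r^{1-1/Q}&\text{if }p<Q,\\ r^{1-1/Q}(\log r)^{1/Q}&\text{if }p=Q,\\ r^{1-1/p}&\text{if }p>Q.\end{cases}$$

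By theorems of Pansu [P] and Bourdon [B], $Q$ is the conformal dimension of $\partial_\infty X$. The proof does not use this. (The expression $(m-2)/m$ in [HMT] is a misprint for $(m-2)/2$; compare [BP].)

### Previous proofs

Benjamini, Schramm and Timár [BST] treated $p=1$ for real hyperbolic spaces. The proof of Theorem 1 in [HMT] has three parts.

* The upper bound uses the Bonk–Schramm embedding, a centrepoint theorem derived from Helly's theorem, and averaging over hyperplanes.
* The lower bound for $p\le Q$ starts from the boundary Poincaré inequalities of Jerison and Bourdon–Pajot [BP]. These are self-improved and transferred to a hyperbolic cone. The case $p=Q$ then needs a colouring lemma and a weighted path count.
* The lower bound for $p>Q$ uses embedded trees, whose profile is computed by another path count.

The sequel [HMT2] improves the general upper bound and treats products with groups of polynomial growth. Its lower bound for these spaces still rests on boundary Poincaré inequalities. Hume and Mackay [HM] give direct lower bounds for round trees, which detect the critical exponent but are weaker than $r^{1-1/Q}$.

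### What is new

The theorem is not new, but the proof is. It has three steps.

1. The upper bound comes from a point minimising a sum of distances (§3). No embedding or Helly theorem is needed.
2. The lower bounds for $p\ge Q$ come from one inequality, obtained by following rays to a single sphere (§4). This replaces the colouring, the path counts and the trees.
3. The Poincaré inequality on spheres is proved directly, using a random rotation (§5) or a random apartment (§6). This replaces all analysis on the boundary.

For Theorem 1 we quote only textbook Riemannian facts about $\mathbb H^m_{\mathbb K}$, the hyperbolicity of $G_{m,n}$, and the normal form theorem for graph products. Section 7, which is not needed for Theorem 1, shows that the same two propositions give the general bounds [HMT, Theorems 11 and 13].

Several ideas are borrowed. The first step of §3 is a form of the core congestion theorem of Chepoi, Dragan and Vaxès [CDV], which we reprove. Centring a map to a sphere to get test functions goes back to Hersch [He], and the final sum in §3 is as in [HMT]. Averaging a path over a transitive group is classical [DS]. Averaging over apartments appears, on the boundary, in [BP]. The cycles in §6 are familiar from growth computations for Fuchsian groups [FP], and the weights on them are a discrete form of Bourdon's metric [B].

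## 2. Set-up

We write $u\preceq v$ if $u\le Cv$, where $C$ depends only on $p$ and the fixed geometric data. We write $u\asymp v$ if $u\preceq v\preceq u$. Sets of vertices are regarded as induced subgraphs, which suffices because adding edges cannot decrease $h^p$.

Let $P(A)\in[0,\infty]$ be the least constant such that
$$\min_{c\in\mathbb R}\|f-c\|_A\le P(A)\,\|\nabla f\|_A\quad\text{for all }f:A\to\mathbb R.$$
The mean $\bar f$ satisfies $\|f-\bar f\|_A\le2\|f-c\|_A$ for every $c$. Hence $h^p(A)\asymp1/P(A)$ when $|A|\ge2$. In bounded degree we have $\|\nabla f\|_A\preceq\|f-c\|_A$, so $P(A)\succeq1$ when $|A|\ge 2$.

The choice of graph model is irrelevant by the following lemma, which is [HMT, Theorem 1] for finite $p$.

**Lemma 2.** *If a map $\varphi:\Gamma\to\Gamma'$ between infinite connected graphs of bounded degree is $M$-Lipschitz and at most $M$-to-one, then $\Lambda^p_\Gamma\lesssim\Lambda^p_{\Gamma'}$.*

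*Proof.* Let $A\subset\Gamma$ be finite with $|A|\ge2$. The $M$-neighbourhood $A'$ of $\varphi(A)$ has $|A'|\asymp|A|$. For $f:A'\to\mathbb R$ and $x\in A$, each difference $|f(y)-f(\varphi x)|$ with $y\in B(\varphi x,M)$ is at most the sum of $\nabla f$ over that ball. These balls have bounded size and bounded overlap, so
$$\|\nabla(f\circ\varphi)\|_A\preceq\|\nabla f\|_{A'},\qquad\|f-c\|_{A'}\preceq\|f\circ\varphi-c\|_A+\|\nabla f\|_{A'}.$$
Thus $P(A')\preceq P(A)+1\preceq P(A)$. ∎

Let $X$ be a proper geodesic space. Choose $V\subset X$ maximal subject to distinct points being at distance at least $1$. If $X$ is a graph, take its vertex set. Fix a Borel map $\nu:X\to V$ with $d(x,\nu x)<1$. Joining points of $V$ at distance at most $4$ gives a graph quasi-isometric to $X$. Gradients will refer to this graph, while distances and balls refer to $X$.

Fix $o\in V$, write $|x|=d(o,x)$, and put
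$$\Sigma_t=\{v\in V:\ t-1<|v|<t+1\},\qquad t=0,1,2,\dots$$
If $X$ is a graph, then $\Sigma_t$ is the sphere of radius $t$.

Let $a,b>1$ and $Q=\log b/\log a$. We use three conditions.

**(V) Volume.** $|V\cap B(x,t)|\preceq b^t$ for all $x\in X$ and $t\ge0$.

**(D) Directions.** $X$ is Gromov hyperbolic, and there are constants $N,R$ and maps $\theta_z:V\to\mathbb R^N$, for $z\in V$, such that for $x,y\in V$:

* (D1) $|\theta_z(x)-\theta_z(y)|\preceq a^{-d(z,x)}$ if $d(x,y)\le4$;
* (D2) $|\theta_z(x)-\theta_z(y)|\succeq1$ if $d(z,x),d(z,y)\ge R$ and some geodesic $[x,y]$ passes at distance less than $1$ from $z$.

**(S) Spheres.** Every point of $V$ lies on a geodesic ray from $o$. Moreover $|\Sigma_t|\succeq b^t$ and $P(\Sigma_t)\preceq a^t$ for all $t$.

The estimates in (S) are trivial for $\Sigma_0=\{o\}$.

## 3. The upper bound

**Proposition 3.** *Conditions (V) and (D) imply $\Lambda_X^p\lesssim\Phi_{p,Q}$.*

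*Proof.* Let $A\subset V$ have $r$ elements, with $r$ large. Fix a geodesic $[x,y]$ for each $(x,y)\in A^2$. Choose $\delta>0$ so that each side of any geodesic triangle lies within $\delta$ of the union of the other two. Let $w\in X$ minimise $\sum_{x\in A}d(w,x)$.

Fix $y\in A$, and call $x\in A$ *good* if $[x,y]$ meets the closed ball $B(w,5\delta)$. We claim that at least $r/3$ points are good. This is clear if $d(w,y)\le5\delta$. Otherwise, take $w'\in[w,y]$ with $d(w,w')=4\delta$.

* If $x$ is good, then $d(w',x)\le d(w,x)+4\delta$.
* If $x$ is not good, then $w'$ is within $\delta$ of a point of $[w,x]$. That point is at distance at least $3\delta$ from $w$, so $d(w',x)\le d(w,x)-2\delta$.

Summing over $x$ and using the minimality of $w$ proves the claim.

So at least $r^2/3$ of our geodesics pass at distance less than $1$ from $V\cap B(w,5\delta+1)$. This set has bounded size, so one of its points $z$ serves $\succeq r^2$ pairs. Only $O(r)$ pairs have a member in $B(z,R)$. By (D2), some coordinate $f$ of $\theta_z$ therefore satisfies, for every $c$,
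$$r^2\preceq\sum_{x,y\in A}|f(x)-f(y)|^p\le2^pr\,\|f-c\|_A^p.$$

Let $T=\lceil\log_br\rceil$. By (D1) and (V),
$$\|\nabla f\|_A^p\preceq\sum_{x\in A}a^{-p\,d(z,x)}\preceq\sum_{j=0}^{T-1}b^ja^{-pj}+ra^{-pT}\le\sum_{j=0}^Ta^{(Q-p)j}.$$
The last sum is comparable to $r^{1-p/Q}$, $\log r$ or $1$, according as $p<Q$, $p=Q$ or $p>Q$. Hence
$$r/P(A)\preceq r^{1-1/p}\|\nabla f\|_A\preceq\Phi_{p,Q}(r).$$
Since $\Phi_{p,Q}$ is non-decreasing, the proposition follows. ∎

## 4. The lower bound

**Proposition 4.** *Conditions (V) and (S) imply $\Lambda_X^p\gtrsim\Phi_{p,Q}$.*

*Proof.* Let $T\ge4$ be an integer and $B=\Sigma_0\cup\dots\cup\Sigma_T$. Then $|B|\asymp|\Sigma_T|\asymp b^T$. We first show that for every $f:B\to\mathbb R$ and every integer $0\le t\le T/2$,
$$\min_c\|f-c\|_B\preceq b^{(T-t)/p}\big(\|\nabla f\|_B+a^t\|\nabla f\|_{\Sigma_t}\big).\tag{1}$$

For $x\in B$, choose a ray $\gamma$ from $o$ through $x$. Put $x_j=\nu(\gamma(j))\in\Sigma_j$ and $i=\lfloor|x|\rfloor\le T$. Consider the sequence $x,x_i,\dots,x_t$, which moves inwards or outwards along the ray. Its consecutive terms are equal or adjacent in $B$, so
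$$|f(x)-c|\le|f(x_t)-c|+\sum_{j=\min(i,t)}^{\max(i,t)}\nabla f(x_j).$$
Set $k_j=j$ for $j<t$ and $k_j=T-j$ for $j\ge t$. Since $t\le T/2$, every $j$ in this sum satisfies
$$d(x,x_j)\le|i-j|+2\le k_j+2.$$
By (V), the map $x\mapsto x_j$ is thus $O(b^{k_j})$-to-one on the set of $x$ for which $j$ occurs in the sum. Minkowski's inequality gives
$$\|f-c\|_B\preceq b^{(T-t)/p}\|f-c\|_{\Sigma_t}+\sum_{j=0}^Tb^{k_j/p}\,\|\nabla f\|_B.$$
Here $\sum_jb^{k_j/p}$ consists of two geometric series and is $O(b^{(T-t)/p})$. Choosing $c$ by (S) proves (1).

There are now three cases.

* **$p<Q$.** By (S), $P(\Sigma_T)\preceq a^T=(b^T)^{1/Q}$.
* **$p>Q$.** Taking $t=0$ in (1) gives $P(B)\preceq(b^T)^{1/p}$.
* **$p=Q$.** Each vertex lies in at most two of the sets $\Sigma_t$. So, given $f$, some integer $t\in[T/4,T/2]$ satisfies $\|\nabla f\|_{\Sigma_t}^p\preceq\|\nabla f\|_B^p/T$. As $b^{1/p}=a$, inequality (1) gives
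$$P(B)\preceq a^T\big(a^{-T/4}+T^{-1/Q}\big)\preceq(b^T/T)^{1/Q}.$$

In each case, for every $T\ge4$, we have a set $A$ with $|A|\asymp b^T$ and $|A|/P(A)\succeq\Phi_{p,Q}(b^T)$. ∎

It remains to check (V), (D) and (S) for the spaces in Theorem 1.

## 5. Symmetric spaces

Let $X=\mathbb H^m_{\mathbb K}$, scaled to have maximal sectional curvature $-1$, and let $k=\dim_{\mathbb R}\mathbb K$. We use the following standard facts; see [M, §19] and [BH, II.10].

1. $X$ is a homogeneous Hadamard manifold of curvature at most $-1$. In particular it is Gromov hyperbolic, and geodesics extend to rays. The stabiliser $K$ of $o$ is compact and acts transitively on each sphere $S_t=\{x:|x|=t\}$.
2. The area of $S_t$ is a constant times $\sinh^{km-1}t\,\cosh^{k-1}t$.
3. The tangent space $T_oX\cong\mathbb K^m$ is a union of $\mathbb K$-lines, which are real subspaces of dimension $k$. If $L$ is such a line, and $u\in L$ and $w\perp L$ are unit vectors, then $\exp_o(\mathbb Ru+\mathbb Rw)$ is a totally geodesic plane of curvature $-1$.

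Take $a=e$ and $b=e^{km+k-2}$, so that $Q$ is as in Theorem 1.

**Volume.** The open balls of radius $1/2$ about the points of $V$ are disjoint, so fact 2 gives (V). The balls of radius $2$ about $\Sigma_t$ cover $\{t\le|x|\le t+1\}$, so $|\Sigma_t|\succeq b^t$.

**Directions.** Let $\theta_z(x)\in T_zX\cong\mathbb R^{km}$ be the unit vector pointing from $z$ to $x$, and put $\theta_z(z)=0$. By curvature comparison, the differential of $\theta_z$ at $x$ has norm at most $1/\sinh d(z,x)$. Together with $|\theta_z|\le1$, this gives (D1).

For (D2), take $R=2$. The hypothesis gives $d(x,y)\ge d(z,x)+d(z,y)-2$. Hence the points $\exp_z(2\theta_z(x))\in[z,x]$ and $\exp_z(2\theta_z(y))\in[z,y]$ are at least $2$ apart. The map $\exp_z$ is Lipschitz on the ball of radius $2$, uniformly in $z$ by homogeneity. This gives (D2).

**Spheres.** Let $t\ge1$. Any two points $y=\exp_o(tu)$ and $y'=\exp_o(tv)$ of $S_t$ are joined in $S_t$ by a path of length at most $\pi\sinh t$. To see this, let $L$ be a line containing $u$, and write
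$$v=u'\cos\alpha+w\sin\alpha$$
with unit vectors $u'\in L$, $w\perp L$ and with $0\le\alpha\le\pi/2$. Rotate $u$ to $w$ in $\mathbb Ru+\mathbb Rw$, and then $w$ to $v$ in $\mathbb Ru'+\mathbb Rw$. By fact 3, each rotation traces an arc of length at most $\frac\pi2\sinh t$.

So there is a chain $y=y_0,\dots,y_\ell=y'$ in $S_t$ with steps at most $1$, where $\ell=\lceil\pi\sinh t\rceil$. Given $f:\Sigma_t\to\mathbb R$, define $F=f\circ\nu$ and $H=(\nabla f)\circ\nu$ on $S_t$. For every $g\in K$,
$$|F(gy)-F(gy')|^p\le\ell^{p-1}\sum_{i<\ell}H(gy_i)^p.$$
Let $\sigma$ be the $K$-invariant probability measure on $S_t$. For Haar-random $g$, each $gy_i$ has law $\sigma$. Average first over $g$, and then over $(y,y')$ with law $\sigma\times\sigma$. With $c=\int F\,d\sigma$, Jensen's inequality gives
$$\int|F-c|^p\,d\sigma\le\iint|F(y)-F(y')|^p\,d\sigma\,d\sigma\le\ell^p\int H^p\,d\sigma.\tag{2}$$

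To pass to sums, choose for each $v\in\Sigma_t$ a point $v^*\in S_t$ with $d(v,v^*)<1$. The caps $E_v=S_t\cap B(v^*,2)$ have bounded overlap and all have the same measure $\kappa>0$. Since $E_v\supset S_t\cap\nu^{-1}(v)$, we have $\int H^p\,d\sigma\le\kappa\|\nabla f\|^p_{\Sigma_t}$.

For $y\in E_v$ we have $d(v,\nu y)<4$, so $|f(v)-c|\le\nabla f(v)+|F(y)-c|$. Take $p$-th powers, integrate over $E_v$, sum over $v$ and apply (2). This gives
$$\kappa\|f-c\|^p_{\Sigma_t}\preceq\kappa(1+\ell^p)\|\nabla f\|^p_{\Sigma_t}.$$
Thus $P(\Sigma_t)\preceq e^t$, and (S) holds.

## 6. Bourdon buildings

Let $G=G_{m,n}$ and $q=n-1$. Let $X$ be the Cayley graph of $G$ for the generators $s_i^e$, $1\le e\le q$, and let $o=1$. It is hyperbolic, because $G$ acts geometrically on a CAT$(-1)$ building [B]. Let $W=G_{m,2}$, with its word metric and spheres $W_t$. Define $a,b>1$ by
$$a+a^{-1}=m-2,\qquad b=aq.$$
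Then $Q$ is as in Theorem 1.

A *swap* in a word interchanges two adjacent letters whose indices are consecutive modulo $m$. A word is *reduced* if no sequence of swaps brings two letters with the same index together. The normal form theorem for graph products [Gr, HW], applied to $G$ or $W$, says:

> A word is geodesic if and only if it is reduced. Two reduced words represent the same element if and only if they differ by swaps.

It has the following immediate consequences.

* The reduced words for a non-trivial element end in only one index, or in two consecutive indices. In particular, every element lies on a geodesic ray from $1$.
* Erasing the exponents in a reduced word defines a length-preserving map $\tau:G\to W$. It is $1$-Lipschitz, since multiplying by a generator appends, changes or deletes a last letter, after swaps.
* If $d(x,y)=|x|+|y|$, then $d(\tau x,\tau y)=|x|+|y|$, since being reduced depends only on the indices.
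* For $u\in W_t$, the fibre $\tau^{-1}(u)$ has exactly $q^t$ elements. They are obtained by inserting exponents into one fixed reduced word for $u$.

### The spheres of $W$ are cycles

The neighbours of $u\in W_t$ lie in $W_{t-1}$ or $W_{t+1}$. Call them its *parents* and *children*, respectively. A *square* is a coset of some $\langle s_i,s_{i+1}\rangle$. By the normal form, a square has a bottom vertex, two middle vertices and a top vertex, on three consecutive levels. For $t\ge1$, let $C_t$ be the graph on $W_t$ with one edge for each square whose middle vertices lie in $W_t$, joining those two vertices.

The graph $C_1$ is an $m$-cycle. Suppose $C_t$ is a cycle. The children $us_i$ of $u\in W_t$ are indexed by an interval of $m-1$ or $m-2$ elements of $\mathbb Z/m$. They therefore form a path $J(u)$ in $C_{t+1}$, whose edges are the squares with bottom $u$. These paths cover $C_{t+1}$ and partition its edges.

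The two ends of $J(u)$ are the tops of the two squares having $u$ as a middle vertex. Conversely, a vertex with two parents is the top of exactly one square, whose middle vertices are those parents. So $C_{t+1}$ is obtained by gluing the paths $J(u)$ end to end in the order of $C_t$. By induction, every $C_t$ is a cycle.

Orient these cycles compatibly. Call the vertices of $J(u)$ other than the first the *successors* of $u$. The sets of successors partition $W_{t+1}$. If $u$ has $j\in\{1,2\}$ parents, then it has $m-j-2$ successors with one parent and one successor with two parents.

Give a vertex $u\in W_t$ with $j$ parents the weight $(a+1-j)a^{-t}$. The total weight of its successors is
$$\big((m-j-2)a+(a-1)\big)a^{-t-1}=(a+1-j)a^{-t},$$
which equals its own weight. Hence a fixed round circle in $\mathbb R^2$ can be divided, for each $t\ge1$, into closed arcs $I(u)$, $u\in W_t$, with these properties:

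* the arcs occur in the order of $C_t$;
* the length of $I(u)$ is the weight of $u$, which is $\asymp a^{-t}$;
* $I(u)$ is the union of the arcs of the successors of $u$.

### The three conditions

**Volume.** The arcs show that $|W_t|\asymp a^t$. So $|\Sigma_t|=q^t|W_t|\asymp b^t$, and (V) follows by homogeneity.

**Directions.** Let $\theta(u)$ be the midpoint of the arc $I(u)$, with $\theta(1)=0$. Put $\theta_z(x)=\theta(\tau(z^{-1}x))$. It suffices to check (D1) and (D2) for $z=1$.

If $u'$ is a child of $u\ne1$, then $I(u')$ lies in $I(u)$ or in a neighbouring arc. So $|\theta(u)-\theta(u')|\preceq a^{-|u|}$. Since $\tau$ is $1$-Lipschitz and preserves length, (D1) follows.

For (D2), take $R=2$. The geodesic $[x,y]$ passes through $1$, so $d(\tau x,\tau y)=|x|+|y|$. Take $v,v'\in W_2$ with $I(\tau x)\subset I(v)$ and $I(\tau y)\subset I(v')$. Then $d(\tau x,v)=|x|-2$ and $d(\tau y,v')=|y|-2$, so $d(v,v')\ge4$. Neighbours in $C_2$ are at distance $2$. Therefore $I(v)$ and $I(v')$ are disjoint closed arcs from a fixed finite family, which gives (D2).

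**Spheres.** We construct a random copy of $W$ in $G$. Label each conjugate $\rho$ of a generator of $W$ by an independent uniform $\xi(\rho)\in\{1,\dots,q\}$. A reduced word $u=s_{i_1}\cdots s_{i_t}$ determines the *reflections*
$$\rho_j=(s_{i_1}\cdots s_{i_{j-1}})\,s_{i_j}\,(s_{i_1}\cdots s_{i_{j-1}})^{-1},\qquad1\le j\le t.$$
They are distinct, since otherwise two letters could be deleted from the word. Define
$$\iota(u)=s_{i_1}^{\xi(\rho_1)}\cdots s_{i_t}^{\xi(\rho_t)}\in G.$$
A swap interchanges the two corresponding reflections and leaves the others unchanged. So $\iota:W\to G$ is well defined. It sends edges to edges, and $\iota(u)$ is uniformly distributed on $\tau^{-1}(u)$.

Let $t\ge1$ and $f:\Sigma_t\to\mathbb R$. The image of the cycle $C_t$ under $\iota$ is a closed path in the graph $\Sigma_t$. So for all $u,u'\in W_t$,
$$|f(\iota u)-f(\iota u')|\le Y:=\sum_{v\in W_t}\nabla f(\iota v).$$
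By Hölder's inequality, $\mathbb E\,Y^p\le|W_t|^{p-1}q^{-t}\|\nabla f\|^p_{\Sigma_t}$.

Let $u_0=s_1s_3s_1\cdots$ and $u_1=s_3s_1s_3\cdots$ have length $t$. Their reflections are alternating words beginning with $s_1$ and $s_3$ respectively, so they have none in common. Hence $\iota u_0$ and $\iota u_1$ are independent. With $c=\mathbb Ef(\iota u_1)$, Jensen's inequality gives
$$\mathbb E|f(\iota u_0)-c|^p\le\mathbb E|f(\iota u_0)-f(\iota u_1)|^p\le\mathbb E\,Y^p.$$
It follows that $\mathbb E|f(\iota u)-c|^p\le2^p\,\mathbb E\,Y^p$ for every $u\in W_t$. Therefore
$$\|f-c\|^p_{\Sigma_t}=q^t\sum_{u\in W_t}\mathbb E|f(\iota u)-c|^p\le2^p|W_t|^p\,\|\nabla f\|^p_{\Sigma_t}.$$
Thus $P(\Sigma_t)\le2|W_t|\preceq a^t$, and (S) holds.

Propositions 3 and 4 now apply to both families. **This proves Theorem 1.** ∎

## 7. Complement: the two general bounds

The hypotheses of [HMT, Theorems 11 and 13] are stated on the boundary, so here we quote standard boundary results to convert them into (V), (D) and (S).

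**Corollary 5.** *Let a non-elementary hyperbolic group $G$ act geometrically on a proper geodesic space $X$. Let $\rho\asymp a^{-(\cdot|\cdot)_o}$ be a visual metric on $\partial_\infty X$, of Hausdorff dimension $Q$. Then $\Lambda_G^p\lesssim\Phi_{p,Q}$.*

Letting $Q$ approach or equal its infimum over all such actions and metrics gives [HMT, Theorem 11].

*Proof.* By Coornaert [C], an orbit has $\asymp a^{Qt}$ points in $B(o,t)$. So (V) holds with $b=a^Q$.

Each $x\in X$ is uniformly close to a ray from $o$, because it is uniformly close to a translate of a fixed geodesic line. Let $\xi_x$ be the endpoint of that ray. Hyperbolicity gives
$$(x|y)_o=\min\{|x|,\,|y|,\,(\xi_x|\xi_y)_o\}+O(1).$$
Hence $\rho(\xi_x,\xi_y)\preceq a^{-|x|}$ when $d(x,y)\le4$.

Choose $D$ and elements $g_z\in G$ with $|g_zz|\le D$ for all $z\in V$. By the same formula, there is $\varepsilon>0$ such that $\rho(\xi_x,\xi_y)\ge\varepsilon$ whenever $|x|,|y|$ are large and $[x,y]$ meets $B(o,D+1)$. Let $\eta_1,\dots,\eta_N$ be $\varepsilon/3$-dense in $\partial_\infty X$. Then $\theta_z(x)=(\rho(\xi_{g_zx},\eta_i))_{i\le N}$ satisfies (D), and Proposition 3 applies. ∎

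**Corollary 6.** *Let $X$ be a visual hyperbolic graph of bounded degree. Suppose that $Z=\partial_\infty X$, with a visual metric, is Ahlfors $Q$-regular and admits a $p$-Poincaré inequality. Then $\Lambda_X^p\gtrsim\Phi_{p,Q}$.*

The hypothesis persists when $p$ increases, so this contains [HMT, Theorem 13].

*Proof.* Rescale so that $\operatorname{diam}Z<1$. Up to quasi-isometry, we may replace $X$ by the hyperbolic approximation of $Z$ [BS, Chapters 6–7]. Its level $t\ge0$ is a maximal $6^{-t}$-separated subset of $Z$. A vertex $v$ at level $t$ carries the ball $B_v=B(v,2\cdot6^{-t})$. Vertices on the same level are joined when their closed balls meet. Vertices on consecutive levels are joined when the ball of smaller radius lies in the other.

Take $a=6$, $b=6^Q$, and let $o$ be the vertex at level $0$. Then $\Sigma_t$ is level $t$, it has $\asymp b^t$ vertices, and every vertex lies on a ray from $o$.

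On a path of length $s$ from level $t$ to level $t+s-k$, where $0\le k\le2s$, the $i$-th vertex has level at least $t-\min(i,k-i)$. The path therefore moves a distance $O(6^{k/2-t})$ in $Z$. So a given starting vertex has $O(b^{s-k/2})$ possible endpoints. Summing over $k$ and $s$ gives (V).

By [HK, Theorem 5.1], every Lipschitz $F:Z\to\mathbb R$ satisfies
$$\min_c\|F-c\|_{L^p(Z)}\preceq\|\operatorname{Lip}F\|_{L^p(Z)}.$$
Given $f:\Sigma_t\to\mathbb R$, apply this to $F=\sum_vf(v)\varphi_v$, where $(\varphi_v)$ is an $O(6^t)$-Lipschitz partition of unity subordinate to $(B_v)$. On $B_v$ we have $|F-f(v)|\le\nabla f(v)$ and $\operatorname{Lip}F\preceq6^t\,\nabla f(v)$. The balls $B_v$ cover $Z$ with bounded overlap and have measure $\asymp b^{-t}$. Hence $P(\Sigma_t)\preceq6^t$, and Proposition 4 applies. ∎
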